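# The exact safe domain and the optimal convergence rate for the Stefan problem with actuator dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-phase Stefan problem whose boundary heat flux is the output of a chain of $n$ integrators. We give a necessary and sufficient condition for the existence of an input that prevents both freezing of the liquid and overshoot of a setpoint $r$. The best safe convergence rate is exactly $\pi^2/r^2$, and it is exactly $\pi^2/(4r^2)$ if the flux must remain nonnegative. Using a method of images, we construct quadratic-program (QP) safety filters that allow cooling for every $n$. These filters exhaust the safe domain, approach the optimal rate, and can be tuned to leave any strictly safe finite run of an operator unchanged.

## 1. The problem and previous results

Fix $n\ge1$ and a setpoint $r>0$ inside the material. Consider

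$$
\begin{gathered}
u_t=u_{xx}\quad(0<x<s(t)),\qquad -u_x(0,t)=q(t),\qquad u(s(t),t)=0,\\
\dot s=-u_x(s(t),t),\qquad q^{(n)}=U .
\end{gathered}\tag{1}
$$

This is the model of Koga and Krstic [1], with $u=(\beta/\alpha)(T-T_{\rm m})$, $q=\beta q_{\rm c}/(\alpha k)$, and time multiplied by $\alpha$.

Write $z=(q,\dots,q^{(n-1)})$ and $\theta(t)=u(0,t)$. Inputs belong to $L^\infty_{\rm loc}$. The initial data satisfy

$$0<s_0\le r,\qquad 0\le u_0\in C^1[0,s_0],\qquad u_0(s_0)=0,\qquad z(0)\in\mathbb R^n .$$

No compatibility between $u_0$ and $z(0)$ is assumed.

Solutions are classical. This means that $u$ is continuous on the closed domain, and $u_x$ is locally bounded and continuous there except possibly at $(0,0)$ and $(s_0,0)$. A solution is **safe** if it is global, $u\ge0$, and $s\le r$. Note that $u\ge0$ implies $\dot s\ge0$, so an overshoot can never be undone.

Define

$$e=r-s-\int_0^s u\,dx,\qquad \mu=\frac{r^2-s^2}{2}-\int_0^s xu\,dx,$$

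$$N=\|u_x\|_\infty+|r-s|+|z|,\qquad N_2=\|u\|_2+|r-s|+|z| .$$

**Previous results.** For $n=1$, $q(0)\ge0$ and $e(0)>0$, Koga and Krstic [1, Theorems 1–2] give a QP safety filter and a safe stabilizing feedback. Both keep $q\ge0$. They prove exponential decay of $N_2$ with a guaranteed rate of at most $1/(16r^2)$, and note that their $H^1$ analysis fails in the presence of the actuator. They also treat $n=2$ and indicate that the algebra extends to larger $n$.

Without actuator dynamics, Koga, Diagne and Krstic [2] prove $H^1$ stability. They observe that $e(0)>0$ is necessary for convergence under positive flux, and use the classical first moment for direct temperature actuation. Later work treats event-triggered implementation [3] and higher-order interface laws [4, 5]. These works also obtain safety from $q\ge0$.

I know of no earlier determination of the safe domain or the optimal rate for (1), and of no safety filter for (1) that permits cooling.

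## 2. New results

### 2.1 Exact domain and exact rate

**Theorem 1.** Let $n\ge1$.

**(a)** Suppose $u_0(0)>0$, with $z(0)$ arbitrary. The following are equivalent.

1. Some input produces a safe solution.
2. $\mu(0)>0$.
3. For every $0<\rho<\pi^2/r^2$, the feedback (5) below, with suitable parameters, produces a safe solution with $N(t)=O(e^{-\rho t})$.
4. Some input produces a safe solution with $N(t)=O(e^{-\pi^2t/r^2})$.

**(b)** Suppose $q(0)>0$. A safe solution with $q\ge0$ exists if and only if $e(0)>0$. In that case the feedback (5) produces one with $N(t)=O(e^{-\pi^2t/(4r^2)})$.

**(c)** Suppose $s_0<r$. No safe solution satisfies $r-s(t)=o(e^{-\pi^2t/r^2})$. No safe solution with $q\ge0$ satisfies $r-s(t)=o(e^{-\pi^2t/(4r^2)})$.

**(d)** Suppose $u_0(0)=0$. If $\mu(0)<0$, there is no safe solution. If $\mu(0)=0$, every safe solution has $\theta\equiv0$. If $\mu(0)>0$, statements 1 and 4 of (a) each hold exactly when some input keeps $u\ge0$ for a short time.

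The two optimal rates exceed the guarantee in [1] by factors of at least $4\pi^2\approx39$ and $16\pi^2\approx158$, and they hold in a stronger norm.

The domain is also strictly larger. The identity

$$\mu=se+\tfrac12(r-s)^2+\int_0^s(s-x)u\,dx$$

shows that $e(0)>0$ implies $\mu(0)>0$. Conversely, heat concentrated near $x=0$ makes $e(0)$ arbitrarily negative while $\mu(0)>0$. For $u_0=a(1-x/s_0)$, the threshold for $a$ rises from $2(r-s_0)/s_0$ to $3(r^2-s_0^2)/s_0^2$. This is a factor of $31.5$ in the geometry $r=20s_0$ simulated in [1].

### 2.2 The safety filter

The filter has two modes. Each specifies a cooling allowance $b$, an extension $w$ of $u$, a barrier $\sigma$, and an interval $I$.

**Heating mode.** Put $b=0$, $w(x,t)=u(|x|,t)$, $\sigma=e$, and $I=(-r,r)$.

**Cooling mode.** Choose $0<\ell<s_0$. The controller runs a linear heat equation driven by the temperature at $x=\ell$:

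$$
\begin{gathered}
v_t=v_{xx}\quad(0<x<\ell),\qquad v(0,t)=0,\qquad v(\ell,t)=u(\ell,t)\quad (t>0),\\
v(x,t)=u_0(\ell)x/\ell\quad(t\le0).
\end{gathered}\tag{2}
$$

Put $b=\tfrac12v_x(0,\cdot)$ and $I=(-\ell,r)$. Let $w=u$ for $x\ge0$, and define the image

$$w(-x,t)=u(x,t)-v(x,t)\qquad(0\le x\le\ell).$$

Define $\sigma$ by

$$2\ell\sigma=\int_s^r(x+\ell)\,dx-\int_{-\ell}^s(x+\ell)w\,dx
=\mu+\ell e-\int_0^\ell(\ell-x)(u-v)\,dx.\tag{3}$$

**Both modes.** Put $p=q+b$ and $\lambda=\pi^2/|I|^2$. Lemma 6 shows that $b$ is smooth and $\dot\sigma=-p$.

Choose gains $c_1,\dots,c_n>0$ and $0\le\gamma\le\bar\gamma$. Starting from $p_0=p$ and $\sigma_0=\sigma$, define for $0\le j<n$

$$p_{j+1}=\dot p_j+c_{j+1}p_j,\qquad
\sigma_{j+1}=\dot\sigma_j+c_{j+1}\sigma_j=c_{j+1}\sigma_j-p_j.\tag{4}$$

Then $p_n=U+R$, where $R$ is a linear function of $z,b,\dots,b^{(n)}$. The derivatives $b^{(j)}=\frac12\partial_x^{2j+1}v(0,\cdot)$ are read from the controller state, so no measurement is differentiated.

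Let $H=\max(\sigma_n,0)$. Given an operator input $U_o$, minimize $|U-U_o|^2$ subject to $\gamma H\le p_n\le\bar\gamma H$. The minimizer is

$$U=-R+\min\{\bar\gamma H,\ \max\{\gamma H,\ U_o+R\}\}.\tag{5}$$

For $\gamma=\bar\gamma$ this is a feedback law independent of $U_o$.

Call the data **admissible** if

$$w(\cdot,0)\ge0,\qquad \sigma_j(0)\ge0\quad(0\le j\le n),\qquad p_j(0)\ge0\quad(0\le j<n).$$

**Theorem 2 (safety and decay).** For admissible data and every $U_o\in L^\infty_{\rm loc}$, the closed loop has a unique global solution. It is safe and satisfies $q\ge-b$. If $0<\rho\le\lambda$ and $\rho<\min\{\gamma,c_1,\dots,c_n\}$, then

$$N(t)\le MN(0)e^{-\rho t},$$

where $M$ is independent of the data and of $U_o$. In heating mode the same estimate holds for $N_2$.

In heating mode with $\gamma=\bar\gamma$ and $n=1,2$, (5) is exactly the non-overshooting law of [1] with gains $c_1,\dots,c_n,\gamma$. So that law, with all gains above $\pi^2/(4r^2)$, is rate-optimal among inputs that never cool.

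**Theorem 3 (no unnecessary override).** Suppose $U_o$, applied without a filter, produces a solution on $[0,T]$ with $\theta>0$ on $[0,T]$ and $\mu(T)>0$. Then there are cooling-mode parameters, with $\gamma>0$, for which the data are admissible and (5) returns $U=U_o$ almost everywhere on $[0,T]$. The same holds in heating mode if $q>0$ on $[0,T]$ and $e(T)>0$.

By Theorem 1(a), the hypothesis $\mu(T)>0$ says precisely that the operator's run can still be continued safely.

**Proposition 4 (temperature ceiling).** Suppose $\mu(0)>0$, $u_0\le\Theta$ and $0<u_0(0)<\Theta$. For every $0<\rho<\pi^2/r^2$, a saturated version of (5) gives safety, $u\le\Theta$, and $N(t)=O(e^{-\rho t})$, for every $U_o$.

The corresponding result [1, Theorem 3] also requires $u_0(x)\le\Theta(s_0-x)/r$ and $0\le q(0)\le\Theta/r$.

**Scope and credit.** As in [1], the parameters depend on bounds for the data. The endpoint rate $\pi^2/r^2$ is attained in open loop, and feedback comes arbitrarily close to it.

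Chains such as (4) come from [6, 7, 1], and QP filters from [8]. Viewing flux control under a positivity constraint as nonnegative temperature control appears, for the linear heat equation, in [9]. Extending the spatial domain is a standard device in controllability. The new ingredient is the causal image (2), which converts $u\ge0$ into a scalar constraint that an actuator of any order can enforce.

## 3. Preliminaries

For $\psi$ of class $C^2$ in $x$ and $C^1$ in $t$, integration by parts gives

$$\frac d{dt}\int_0^s u\psi\,dx=\int_0^s u(\psi_t+\psi_{xx})\,dx+q\psi(0,t)+\theta\psi_x(0,t)-\dot s\,\psi(s,t).\tag{6}$$

In particular,

$$\dot e=-q,\qquad \dot\mu=-\theta.\tag{7}$$

We call solutions of the heat equation *caloric*. Besides the usual maximum principle, we use the following form.

**(MP)** If $Z$ is continuous, caloric off $x=0$, nonnegative on the parabolic boundary, and satisfies $Z_x(0+,t)\le Z_x(0-,t)$ for $t>0$, then $Z\ge0$.

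Indeed, $Z+\varepsilon(t-|x|)$ has no minimum on $x=0$, $t>0$, and is strictly supercaloric elsewhere. By even reflection, (MP) includes comparison under a flux condition at $x=0$. As usual, bounded functions may have finitely many exceptional points on the initial line.

**Lemma 5 (gradient bounds).** For a solution with $u\ge0$,

$$\|u_x(t)\|_\infty\le\max\Big\{\|u_0'\|_\infty,\ \sup_{[0,t]}|q|\Big\},\tag{8}$$

$$\|u_x(t)\|_\infty\le\sup_{[t-1,t]}\|u\|_\infty+\sup_{[t-1,t]}|q|\qquad(t\ge1).\tag{9}$$

*Proof.* Let $B$ be the right side of (8), and fix $0<t'\le t$. Since $s$ is nondecreasing, comparison gives $u(x,\tau)\le B(s(t')-x)$ for $\tau\le t'$ (compare [1, Lemma 4]). Both sides vanish at $(s(t'),t')$, so $0\le\dot s(t')\le B$. The maximum principle for $u_x$ now gives (8).

For (9), let $t_0=t-1$, and call the two suprema $A$ and $Q$. For $t_0<\tau\le t'\le t$, comparison gives

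$$u(x,\tau)\le A\operatorname{erf}\frac{s(t')-x}{2\sqrt{\tau-t_0}}+Q(s(t')-x).$$

Hence $\sqrt{t'-t_0}\,\dot s(t')\le A+Q$. The Bernstein function $V=(\tau-t_0)u_x^2+u^2/2$ satisfies

$$V_\tau-V_{xx}=-2(\tau-t_0)u_{xx}^2\le0.$$

It is at most $(A+Q)^2$ on the parabolic boundary, and therefore also at $\tau=t$. ∎

**Lemma 6 (the image).** In cooling mode, along any solution with $s>\ell$, the function $b$ is smooth, including at $t=0$, and

$$|b^{(j)}(t)|\le C_{j,\ell}\sup_{[t-\ell^2,t]}\|v\|_\infty\le C_{j,\ell}\sup_{[0,t]}|u(\ell,\cdot)|.\tag{10}$$

In both modes, $w$ is continuous, caloric off $x=0$, and zero at both ends of its spatial domain. Moreover,

$$w_x(0+,t)-w_x(0-,t)=-2p,\qquad \dot\sigma=-p.\tag{11}$$

Thus $w_t-w_{xx}=2p\,\delta_0$ in distributions.

*Proof.* The heating mode is immediate from (7).

In cooling mode, the odd extension of $v$ is a continuous distributional solution of the heat equation on $|x|<\ell$, including across $t=0$. It is therefore smooth there. Interior derivative estimates and the maximum principle give (10).

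Let $h=u-v$ on $[0,\ell]$. It is caloric, with

$$h(0,t)=\theta,\qquad h(\ell,t)=0,\qquad h_x(0,t)=-q-2b.$$

So $w_x(0-,t)=q+2b$ and $w_x(0+,t)=-q$, which proves the claims about $w$. Finally,

$$\frac d{dt}\int_0^\ell(\ell-x)h\,dx=\big[(\ell-x)h_x+h\big]_0^\ell=\ell(q+2b)-\theta.$$

With (3) and (7), this gives $2\ell\dot\sigma=-2\ell(q+b)$. ∎

Since $q$ may change sign and the feedback has memory, we prove the existence result that we need. The method is the classical integral equation of [10, Chapter 8].

**Lemma 7 (well-posedness).** Let $0\le\ell<s_0$ and $y=u(\ell,\cdot)$. Let $F$ be a causal map that is Lipschitz from $C([0,T];\mathbb R^{n+1})$ to $L^\infty(0,T)$ for each $T$. Then (1) with $U=F(z,y)$ has a unique maximal solution with $s>\ell$, on an interval $[0,T^*)$. If $u\ge0$ and $z$ is bounded on $[0,T^*)$, then $T^*=\infty$.

*Proof.* Let $E$ be the heat kernel on $\mathbb R$. Let $f$ be the even extension of $u_0$, continued by zero, and put $B=\|f'\|_\infty$.

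Take $g\in C_b((0,\delta])$ and $U\in L^\infty(0,\delta)$, both of norm at most $A$. They determine $s=s_0+\int_0^tg$ and $z$. For small $\delta$ we have $s-\ell\ge(s_0-\ell)/2$. Set

$$Y(x,t)=(E(t)*f)(x)+\int_0^t\Big[2E(x,t-\tau)q(\tau)-\sum_\pm E(x\pm s(\tau),t-\tau)g(\tau)\Big]d\tau .$$

Let $J(t)$ be the result of differentiating in $x$ under the integral and setting $x=s(t)$.

We use the standard properties of single-layer heat potentials on Lipschitz curves [10, Chapter 8; 11, Chapter 14]. The function $Y$ is continuous, $Y_x$ is bounded and continuous up to either side of each curve for $t>0$, and

$$Y_x(0+,t)=-q(t),\qquad Y_x(s(t)\pm,t)=J(t)\pm g(t)/2.$$

Suppose $g=-2J$. Then $Y_x$ has zero initial and boundary values in the region $x>s(t)$, so it vanishes there. Since $Y\to0$ at infinity, $Y(s(t),t)=0$. Also $Y_x(s(t)-,t)=-g$. Thus $Y$ restricts to a solution of (1).

Conversely, the even extension by zero of any solution satisfies

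$$Y_t-Y_{xx}=2q\delta_0-\dot s(\delta_s+\delta_{-s}).$$

It therefore has the representation above with $g=\dot s$, and $Y_x(s(t)+,t)=0$ gives $g=-2J$. So closed-loop solutions correspond to fixed points of

$$(g,U)\longmapsto\big(-2J,\ F(z,Y(\ell,\cdot))\big).$$

Consider two pairs at distance $d$. Then $|s-\tilde s|(t)\le td$ and $\|z-\tilde z\|_\infty\le C\delta d$. We estimate each term.

- The initial term of $J$ is $(E(t)*f')(s(t))$. It is bounded by $B$, and $|\partial_x(E(t)*f')|\le B/\sqrt{\pi t}$. It therefore changes by at most $B\sqrt\delta\,d$.
- For the sources at $0$ and $-s(\tau)$, the spatial argument is at least $s_0/2$, where $E_x$ and $E_{xx}$ are bounded. These terms have size and Lipschitz constant $O(\delta)$.
- The remaining kernel is $-me^{-m^2h/4}/(4\sqrt{\pi h})$, where $h=t-\tau$ and $m=(s(t)-s(\tau))/h$. Here $|m|\le A$, $|m-\tilde m|\le d$, and $|\partial_m(me^{-m^2h/4})|\le1$. This term has size and Lipschitz constant $O(\sqrt\delta)$.
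- Since $\ell$ stays away from $\pm s$, the function $Y(\ell,\cdot)-u_0(\ell)$ also has size and Lipschitz constant $O(\sqrt\delta)$.

Choose $A>2B+\|F(z(0),y(0))\|_{L^\infty(0,1)}$, with the arguments read as constant functions. For small $\delta$, the map is a contraction of the ball into itself. Since $A$ can be enlarged to accommodate any two given solutions, uniqueness follows too.

The argument does not use the sign of $u_0$, and it can be restarted at any time with the past frozen. This gives the maximal solution.

Suppose finally that $T^*<\infty$, $u\ge0$, and $z$ is bounded. Then $s\ge s_0$, and (8) bounds $u_x$, $s$ and $y$. The restart interval thus has a uniform positive length, which contradicts maximality. ∎

## 4. Proof of Theorem 2

**Step 1: local existence.** By (11), we may replace $\sigma(t)$ in (5) by $\sigma(0)-\int_0^tp$. The maps $u(\ell,\cdot)\mapsto b^{(j)}$ are linear and causal, and (10) holds for any continuous boundary signal. Hence Lemma 7 applies. We work on $[0,T^*)$. Constants $C$ are independent of the data and of $U_o$.

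**Step 2: the scalar barriers.** We have $\dot\sigma_n=-p_n\in[-\bar\gamma H,-\gamma H]$. Therefore

$$0\le\sigma_n(t)\le\sigma_n(0)e^{-\gamma t},\qquad p_n\ge0.$$

By (4),

$$\dot p_j=-c_{j+1}p_j+p_{j+1},\qquad \dot\sigma_j=-c_{j+1}\sigma_j+\sigma_{j+1}.$$

Downward induction gives $p_j,\sigma_j\ge0$ for all $j$.

Since $p_j+\sigma_{j+1}=c_{j+1}\sigma_j$, each of $p_0,\dots,p_{n-1},\sigma_0,\dots,\sigma_n$ is at most $C\sigma$. Each $p^{(j)}$ is a linear combination of $p_0,\dots,p_j$. Solving the triangular system for the $\sigma_j$ now gives

$$\sigma(t)+\sum_{j<n}|p^{(j)}(t)|\le C\sigma(0)e^{-\nu t}.\tag{12}$$

This holds for $\nu=0$, and for every $0<\nu<\min\{\gamma,c_1,\dots,c_n\}$.

**Step 3: safety.** Since $p\ge0$ and $w(\cdot,0)\ge0$, Lemma 6 and (MP) give $w\ge0$. In particular, $u\ge0$. The definition of $\sigma$, together with $\sigma\ge0$ and $w\ge0$, then forces $s\le r$. It also gives, for $m\in\{2,\infty\}$,

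$$\sigma(0)\le C(r-s_0),\qquad r-s\le C(\sigma+\|w\|_m).\tag{13}$$

**Step 4: comparison on a fixed interval.** Let $G$ be the Dirichlet heat kernel of $I$. Extend $w(\cdot,0)$ by zero and put

$$W(x,t)=\int_IG(x,\xi,t)w(\xi,0)\,d\xi+2\int_0^tG(x,0,t-\tau)p(\tau)\,d\tau\ \ge0 .$$

The spatial domain of $w$ lies in $\bar I$. The point sources of $W$ and $w$ cancel, so $W-w$ is caloric on the domain of $w$. It is nonnegative on the parabolic boundary. Hence $0\le w\le W$.

The eigenfunction expansion gives

$$0\le G\le\frac2{|I|}\sum_{k\ge1}e^{-k^2\lambda t}\le C(1+t^{-1/2})e^{-\lambda t}.$$

The semigroup is also contractive on $L^2$ and $L^\infty$, and $0\le w(x,0)\le u_0(|x|)$. Thus, for $m\in\{2,\infty\}$,

$$\|w(t)\|_m\le Ce^{-\lambda t}\|u_0\|_m+C\int_0^t\big(1+(t-\tau)^{-1/2}\big)e^{-\lambda(t-\tau)}p(\tau)\,d\tau.\tag{14}$$

By (12) with $\nu=0$, $w$ is bounded. By (10) and $q=p-b$, so is $z$. Lemma 7 gives $T^*=\infty$.

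**Step 5: decay.** Choose $\nu>\rho$ in (12). Since $\rho\le\lambda$, the integral in (14) is at most

$$C\sigma(0)e^{-\rho t}\int_0^t\big(1+(t-\tau)^{-1/2}\big)e^{-(\nu-\rho)\tau}d\tau\le C\sigma(0)e^{-\rho t}.$$

With (13), this yields

$$\|w(t)\|_m+r-s(t)\le C\big(\|u_0\|_m+r-s_0\big)e^{-\rho t}.\tag{15}$$

In heating mode $q=p$, so (12) and (15) prove the estimate for $N_2$.

In cooling mode, $v(x,t)=w(x,t)-w(-x,t)$ for $0\le x\le\ell$ and $t\ge0$, and $v$ is stationary for $t\le0$. The first inequality of (10) and (15) then give $|b^{(j)}(t)|\le CN(0)e^{-\rho t}$.

So in both modes

$$\|u\|_\infty+(r-s)+|z|\le CN(0)e^{-\rho t}.$$

The bound for $u_x$ follows from (8) when $t\le1$ and from (9) when $t\ge1$. ∎

## 5. Proofs of Theorem 3 and Proposition 4

**Proof of Theorem 3.** Consider the unfiltered solution. Since $\theta>0$, the maximum principle gives $u\ge0$. By (7), $\mu\ge\mu(T)>0$, so $s<r$. Put

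$$\theta_*=\min_{[0,T]}\theta,\qquad B=\max\Big\{\|u_0'\|_\infty,\ \sup_{[0,T]}|q|\Big\}.$$

Then $|u_x|\le B$ by (8). Take $0<\ell<\theta_*/(4B)$. This is less than $s_0$, because $\theta_*\le Bs_0$. We check three things.

*The initial image is nonnegative.* For $0\le x\le\ell$,

$$w(-x,0)=u_0(x)-u_0(\ell)x/\ell\ge\big(u_0(\ell)-B\ell\big)(1-x/\ell)\ge0.$$

*The function $p$ is positive.* We have $u(\ell,t)\ge\theta_*/2$, so comparison gives $v\ge\theta_*x/(2\ell)$. Hence $b\ge\theta_*/(4\ell)>B\ge|q|$.

*The function $\sigma$ is positive for small $\ell$.* Both $u$ and $v$ are bounded by $Br$. So (3) gives $2\ell\sigma=\mu+O(\ell)$, uniformly on $[0,T]$.

Fix such an $\ell$ and take all $c_j=c$. The derivatives of $p$ and $\sigma$ up to order $n$ are bounded on $[0,T]$. Therefore, for $j\le n$,

$$c^{-j}p_j=p+O(1/c),\qquad c^{-j}\sigma_j=\sigma+O(1/c)\quad\text{in }L^\infty(0,T).\tag{16}$$

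For large $c$ the data are admissible, and $p_n/\sigma_n$ lies almost everywhere between two positive constants. Take these as $\gamma$ and $\bar\gamma$. The unfiltered solution then satisfies (5), so by uniqueness it is the closed-loop solution.

In heating mode, $p=q>0$ and $\sigma=e\ge e(T)>0$, so (16) applies directly. ∎

The same computation at the single time $t=0$ involves only the data, because $b(0)=u_0(\ell)/(2\ell)$ and $b^{(j)}(0)=0$ for $j\ge1$. It proves the following.

**Corollary 8.** If $u_0(0)>0$ and $\mu(0)>0$, the data are admissible in cooling mode for every sufficiently small $\ell$ and, given $\ell$, every sufficiently large common gain $c$. These choices depend on the data only through lower bounds for $u_0(0)$ and $\mu(0)$ and an upper bound for $N(0)$. If $q(0)>0$ and $e(0)>0$, the data are admissible in heating mode for all large $c$. In both cases $\gamma$ and $\bar\gamma$ are unrestricted.

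**Proof of Proposition 4.** Put $\bar p=\Theta/(2\ell)$ and $B=\|u_0'\|_\infty$. Choose $\ell$ as in Corollary 8, so small that

$$\lambda\ge\rho,\qquad u_0(\ell)+B\ell\le\Theta,\qquad p(0)=q(0)+\frac{u_0(\ell)}{2\ell}<\bar p.$$

Choose $c>\rho$ so large that the data are admissible and $p_j(0)\le c^j\bar p$ for $j<n$. Take $\bar\gamma\ge\gamma>\rho$. In (5), replace each of $\gamma H$ and $\bar\gamma H$ by its minimum with $c^n\bar p$.

The proof of Theorem 2 changes in only one place: now $\dot\sigma_n\le-\min\{\gamma\sigma_n,c^n\bar p\}$. Decay at rate $\gamma$ begins by time $\sigma_n(0)/(c^n\bar p)$, so safety and the asserted decay persist.

The functions $c^j\bar p-p_j$ satisfy the same triangular equations as the $p_j$, and $c^n\bar p-p_n\ge0$. Hence $p\le\bar p$.

Let $Z(x)=\Theta\min\{1,1+x/\ell\}$. Then $w(\cdot,0)\le Z$, because

$$w(-x,0)\le(u_0(\ell)+B\ell)(1-x/\ell)\qquad(0\le x\le\ell).$$

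The jump of $(Z-w)_x$ at $0$ is $2(p-\bar p)\le0$. By (MP), $w\le Z\le\Theta$. ∎

## 6. Proof of Theorem 1

### 6.1 Necessity

We show that every safe solution has $\mu(t)\ge0$ for all $t$, and that $e(t)\ge0$ if also $q\ge0$. We do not assume that the solution converges or that $u$ is bounded.

Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=0$ on $[-r,r]$, and $\chi=1$ outside $[-r-1,r+1]$. For $t\le T$ put

$$\varphi(\cdot,t)=E(T-t)*\chi,\qquad \psi(x,t)=\int_0^x\varphi(\xi,t)\,d\xi.$$

Both functions solve the backward heat equation and vanish on $[0,r]$ at $t=T$. Moreover $0\le\varphi\le1$, $\varphi_x(0,t)=0$, and $0\le\psi\le x$ for $x\ge0$. For fixed $t$, as $T\to\infty$, we have $\varphi\to1$ and $\psi\to x$ uniformly on $[0,r]$.

By (6), $\frac d{dt}\int u\psi\,dx\ge-s\dot s$. Integrating over $[t,T]$ gives

$$\int_0^{s(t)}u\psi\,dx\le\frac{r^2-s(t)^2}{2}.$$

Letting $T\to\infty$ gives $\mu(t)\ge0$.

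If $q\ge0$, then (6) gives $\frac d{dt}\int u\varphi\,dx\ge-\dot s$. The same argument gives $e(t)\ge0$.

By (7), it follows that

$$\mu(0)\ge\int_0^\infty\theta\,dt,\qquad\text{and, if } q\ge0,\qquad e(0)\ge\int_0^\infty q\,dt.$$

This proves 1⇒2 in (a), necessity in (b), and the first two claims of (d).

### 6.2 Sufficiency by feedback

For 2⇒3 in (a), use Corollary 8 with $\pi^2/(r+\ell)^2\ge\rho$, $c>\rho$ and $\gamma=\bar\gamma>\rho$. Then apply Theorem 2.

For (b), use heating mode with $c,\gamma>\lambda=\pi^2/(4r^2)$, and apply Theorem 2 with $\rho=\lambda$.

The implications 3⇒1 and 4⇒1 are trivial.

### 6.3 Attaining the rate $\pi^2/r^2$

We use the classical theorem for prescribed boundary temperature [10, Chapter 8, Theorem 1]. For nonnegative, compatible $C^1$ initial and boundary temperatures, with the initial temperature vanishing at the interface, the one-phase Stefan problem has a unique global classical solution.

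Assume that $\mu(0)>0$ and that some input keeps $u\ge0$ on an interval $[0,\varepsilon]$. When $u_0(0)>0$, the input $U=0$ does so, by Lemma 7 and the maximum principle. Shrink $\varepsilon$ so that $\mu>0$ on $[0,\varepsilon]$.

We may arrange that $\theta$ is smooth on some interval $[t_1,t_2]$ with $0<t_1<t_2$, and that $u\ge0$ and $\mu>0$ up to time $t_2$. This is clear if $\theta\equiv0$ on $[0,\varepsilon]$. Otherwise, switch to $U=0$ at a time when $\theta>0$. For a short while afterwards, $\theta$ and $\mu$ stay positive and $q$ is a polynomial. Local boundary regularity for the heat equation then makes $\theta$ smooth.

By (7), $\int_{t_1}^{t_2}\theta\,dt<\mu(t_1)$. Cut off $\theta$ before $t_2$ and add a later bump. This gives a smooth, compactly supported $\phi\ge0$ on $[t_1,\infty)$ with

$$\phi=\theta\ \text{ near }t_1,\qquad \int_{t_1}^\infty\phi\,dt=\mu(t_1).$$

Solve the Stefan problem from time $t_1$ with $u(0,t)=\phi(t)$. This solution is nonnegative, and by uniqueness it agrees with the previous one near $t_1$. Its flux is smooth for $t>t_1$, by boundary regularity. The two pieces therefore form a global solution of (1), with $U=q^{(n)}\in L^\infty_{\rm loc}$.

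For $t\ge t_1$ we have $\mu(t)=\int_t^\infty\phi\ge0$. Hence $s\le r$, and the solution is safe.

For large $t$, both $\theta$ and $\mu$ vanish. Comparison with the Dirichlet heat flow on $(0,r)$ gives

$$\|u(t)\|_\infty=O(e^{-\pi^2t/r^2}).$$

The same bound holds for $r-s$, because $\mu=0$. It holds for every $q^{(j)}$, by odd reflection at $x=0$ and interior estimates. It holds for $u_x$ by (9).

This proves 2⇒4 in (a), and the rest of (d).

### 6.4 No faster rate is possible

For a safe solution, put

$$\xi=\pi x/s,\qquad S(t)=\int_0^su\sin\xi\,dx.$$

Apply (6) with $\psi=\sin\xi$. Since $\theta\ge0$, $\dot s\ge0$, and $\xi\cos\xi\le\sin\xi$ on $[0,\pi]$,

$$\dot S=-\frac{\pi^2}{s^2}S+\frac\pi s\theta-\frac{\dot s}s\int_0^su\,\xi\cos\xi\,dx\ \ge\ -\Big(\frac{\pi^2}{s^2}+\frac{\dot s}s\Big)S.$$

Since $\mu\ge0$, we also have $sS\le\pi\int_0^s xu\,dx\le\pi r(r-s)$. Therefore, for $t\ge t_0$,

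$$\pi r\,(r-s(t))\ge s(t_0)S(t_0)\exp\Big(-\int_{t_0}^t\frac{\pi^2}{s(\tau)^2}\,d\tau\Big).\tag{17}$$

Suppose $r-s=o(e^{-\pi^2t/r^2})$. Since $s_0<r$, the interface moves, so $S(t_0)>0$ for some $t_0$. Also $\int_0^\infty(s^{-2}-r^{-2})\,dt<\infty$. Then (17) gives $r-s(t)\ge c\,e^{-\pi^2t/r^2}$ with $c>0$, a contradiction.

If $q\ge0$, take instead $\psi=\cos(\pi x/(2s))$ and $S=\int_0^su\psi\,dx$. Here $\psi_t\ge0$, $\psi_x(0,t)=0$ and $\psi(s,t)=0$. So (6) gives

$$\dot S\ge-\frac{\pi^2}{4s^2}S.$$

Since $e\ge0$, we have $S\le\int_0^s u\,dx\le r-s$. The same argument excludes $r-s=o(e^{-\pi^2t/(4r^2)})$. This proves (c) and completes the proof of Theorem 1. ∎
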